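\documentclass[12pt,a4paper]{amsproc}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=29mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{ind}
\DeclareMathOperator{\proj}{proj}
\newcommand{\CC}{\mathbf C}
\newcommand{\KK}{\mathbf K}
\newcommand{\RR}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\qq}{\mathbf q}
\newcommand{\EE}{\mathscr E}

\title[The negative index of Hecke-induced modules]
{The negative index of Hecke-induced modules:\\ an elementary proof}
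\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a locally finite semi-regular building and $V_0$ be a Hermitian
module over its Iwahori--Hecke algebra. Caprace, Lou\'e and Thom found a
condition under which inducing $V_0$ to $X$ leaves the negative index
unchanged; in particular, unitary modules induce to unitary ones. We give a
short proof of their theorem from the basic combinatorics of buildings and
linear algebra, without CAT($0$) geometry or $C^*$-algebras. It also removes
two hypotheses: $X$ need not be thick, and its spherical residues need not
have transitive automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a building of type $(W,S)$, with $S$ finite. Suppose that $X$ is
locally finite and \textbf{semi-regular}, so that there is a tuple
$\qq=(q_s)_{s\in S}$ of positive integers such that every $s$-panel has
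$q_s+1$ chambers. For $\KK\in\{\RR,\CC\}$, the Iwahori--Hecke algebra
$\KK_\qq[W]$ acts on the right on the space $C_c^\KK(X)$ of finitely supported
functions on the chambers. A Hermitian $\KK_\qq[W]$-module $(V_0,\varphi_0)$
thus gives rise to the \textbf{Hecke-induced module}
$$\Ind(V_0)=C_c^\KK(X)\otimes_{\KK_\qq[W]}V_0,$$
on which $\varphi_0$ determines a Hermitian form $\Ind(\varphi_0)$. The
definitions are recalled in \S\ref{sec:induced}.

Borel \cite{Borel} asked, for the Bruhat--Tits building of a $p$-adic group,
whether positivity passes from $\varphi_0$ to $\Ind(\varphi_0)$. This was
treated by Matsumoto \cite{Matsumoto} in rank one, and by Barbasch--Moy
\cite{BM89,BM93} and Ciubotaru \cite{Ciu18,Ciu26} in higher rank, using the
representation theory of reductive groups. Caprace--Lou\'e--Thom \cite{CLT}
recently gave an answer for all types $(W,S)$ which also covers indefinite
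forms. The purpose of this note is to give a simpler proof of their main
theorem, in the following form.

\begin{thmintro}\label{thm:main}
Let $X$ be a locally finite semi-regular building of type $(W,S)$ with
parameters $\qq$, and $(V_0,\varphi_0)$ be a non-degenerate Hermitian
$\KK_\qq[W]$-module of finite negative index $p$. Assume that for every
spherical $J\subseteq S$, some negative definite subspace $U_J\leq V_0$ of
dimension $p$ is fixed pointwise by the elements $T_s=q_s^{-1}e_s$, $s\in J$.
Then the negative index of $\Ind(\varphi_0)$ equals $p$.
\end{thmintro}

This is \cite[Theorem~F]{CLT}, where it is assumed in addition that $X$ is
thick and that each spherical residue has a transitive automorphism group. The
case $p=0$ contains \cite[Theorem~A]{CLT} and reads as follows.

\begin{corintro}
Let $X$ be a locally finite semi-regular building. If $\varphi_0$ is positive
definite, then $\Ind(\varphi_0)$ is positive semi-definite.
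\end{corintro}

The proof in \cite{CLT}, which is the only earlier one we know of, has three
parts: an exhaustion of $X$ by residues, a lemma for adding one residue at a
time, and the spherical case. We keep this outline. The lemma is
\cite[Proposition~4.5]{CLT}, and we reprove it by the same idea as
Lemma~\ref{lem:glue}. The other two parts contain all the machinery of the
original proof, and we replace both.

The exhaustion in \cite[\S2]{CLT} consists of spherical residues. It rests on
the Moussong--Davis theorem that buildings are CAT($0$)
\cite[Theorem~18.3.1]{Davis}, on convexity properties of walls, and on a
comparison of CAT($0$) geodesics with projections between residues. Our
starting point is that, by induction on the rank, \emph{any proper residues
will do}, even infinite ones. We use the largest ones, which are the vertices
of the simplicial building. They can be ordered by an explicit formula. We
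attach to each chamber a root of the Coxeter group $W*\mathbf Z/2\mathbf Z$,
whose coordinates, rounded down and rescaled, are the heights of the vertices
of that chamber. Compatibility with projections then comes from one sum of
positive roots, see \eqref{eq:sum}.

The spherical case is handled in \cite[Lemmas~4.4, 4.6 and~4.7]{CLT} by
embedding the Hecke algebra in the group algebra of a transitive automorphism
group, constructing a conditional expectation, and applying Rieffel induction
\cite{Rieffel}. We observe instead that the Gram operator $K$ of the form
satisfies $K^2=zK$, where $z$ is a sum of Hermitian squares. For a unitary
module, this leaves no room for a negative eigenvalue. No group is involved,
which is why the transitivity hypothesis disappears.

Several ingredients have well-known relatives. Orderings of the chambers of a
hyperplane arrangement by distance are studied by Lofano--Paolini \cite{LP},
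and filtering a building by a height on its vertices is a standard method, see
e.g.\ \cite{BW}. Inequality \eqref{eq:coord} is modelled on the usual
convexity criterion for piecewise linear functions on a fan, and the vector
$a(w)$ in Lemma~\ref{lem:exists} is twice the vector $\rho-w\rho$ of Lie
theory. Lemma~\ref{lem:harmonic} is a harmonicity relation of the kind found
in \cite[\S3]{Broussous} and \cite[Lemma~4.2]{CLT}, and $z$ is the Casimir
element familiar from the theory of symmetric algebras \cite[Ch.~7]{GP}. The
proof uses none of these works. Apart from definitions and linear algebra, it
relies only on the five textbook facts stated in \S\ref{sec:facts}.

\section{Buildings}

\subsection{Galleries, projections and roots}\label{sec:facts}

In this section $X$ is an arbitrary building of type $(W,S)$, with $S$ finite.
We regard $X$ as a set of chambers with a Weyl distance
$\delta\colon X\times X\to W$, which satisfies
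$\delta(c,b)=\delta(b,c)^{-1}$. Let $\ell$ be the length function of $W$. For
$J\subseteq S$, put $W_J=\langle J\rangle$. The \textbf{residue} of type $J$
through $c$ is $\{d\in X\mid\delta(c,d)\in W_J\}$. Its \textbf{rank} is $|J|$,
and both it and $J$ are called \textbf{spherical} if $W_J$ is finite. For
$t\in S$, we write $R_t(c)$ for the residue of type $S\setminus\{t\}$ through
$c$. The following facts are in \cite[\S\S5.1 and~5.3]{AB} or
\cite[Ch.~3]{Ronan}.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Let $\delta(b,c)=s\in S$ and $\delta(c,o)=w$. Then either
$\delta(b,o)=sw$, or else $\delta(b,o)=w$ and $\ell(sw)<\ell(w)$.

\item\label{B2} Let $w=s_1\cdots s_n$ be a reduced expression. Then
$\delta(b,c)=w$ if and only if there is a gallery $b=c_0,\dots,c_n=c$ with
$\delta(c_{i-1},c_i)=s_i$ for all $i$. Such a gallery is unique.

\item\label{B3} A residue $R$ of type $J$ is a building of type $(W_J,J)$. For
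each $b\in X$ there is a unique chamber $c=\proj_R(b)\in R$ such that
$\delta(b,d)=\delta(b,c)\delta(c,d)$, with lengths adding, for all $d\in R$.
In particular $\ell(\delta(b,c)t)>\ell(\delta(b,c))$ for all $t\in J$.
\end{enumerate}

Let $(\alpha_s)_{s\in S}$ be the standard basis of $\RR^S$. We write $x\geq0$
if all coordinates $x_s$ of $x$ are non-negative. The \textbf{Tits form} is
given by $(\alpha_s\,|\,\alpha_t)=-\cos(\pi/m_{s,t})$, where $m_{s,t}$ is the
order of $st$. It is invariant under the geometric representation of $W$, in
which
$$sx=x-2(x\,|\,\alpha_s)\alpha_s.$$
Note that $s$ only changes the $s$-coordinate. We need two facts, see
\cite[\S\S5.4 and~6.4]{Humphreys}.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $\ell(ws)>\ell(w)$, then $w\alpha_s\geq0$. Otherwise
$w\alpha_s\leq0$.

\item\label{C2} If the Tits form is positive definite, then $W$ is finite.
\end{enumerate}

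\subsection{Strictly convex maps}

We call a map $f\colon X\to\RR^S$ \textbf{strictly convex} if, whenever
$\delta(b,c)=s\in S$, we have
\begin{equation}\label{eq:convex}
f(b)=sf(c)+\lambda\alpha_s\qquad\text{for some }\lambda>0.
\end{equation}
In coordinates, this says that $f(b)_t=f(c)_t$ for all $t\neq s$, and that
\begin{equation}\label{eq:coord}
\lambda=f(b)_s+f(c)_s-\sum_{t\neq s}2\cos(\pi/m_{s,t})\,f(c)_t>0.
\end{equation}
In particular $f(c)_t$ depends only on the residue $R_t(c)$. If $X$ is a tree,
then $f$ is thus a function on the vertices, and \eqref{eq:coord} says that
its second differences along geodesics are positive.

\begin{lemma}\label{lem:exists}
There is a strictly convex map $f\colon X\to\RR^S$ whose coordinates are
non-negative integers.
\end{lemma}

\begin{proof}
Enlarge the Coxeter system by a generator $r$ with $m_{r,s}=\infty$ for all
$s\in S$. In its geometric representation $\RR\alpha_r\oplus\RR^S$ we have
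$(\alpha_r\,|\,\alpha_s)=-1$ and $s\alpha_r=\alpha_r+2\alpha_s$. For $w\in W$
we may therefore write
$$w\alpha_r=\alpha_r+a(w),\qquad a(w)\in\RR^S.$$
This vector has a positive coordinate, so $a(w)\geq0$ by \ref{C1}. Applying
$s\in S$ to it gives
$$a(sw)=sa(w)+2\alpha_s
\qquad\text{and}\qquad
a(w)=a(sw)+2(\alpha_r\,|\,w^{-1}\alpha_s)\,\alpha_s.$$

Fix $o\in X$ and put $f_0(c)=a(\delta(c,o))$. Let $\delta(b,c)=s$ and
$w=\delta(c,o)$. If $\delta(b,o)=sw$, the first identity shows that $f_0$
satisfies \eqref{eq:convex} with $\lambda=2$. Otherwise $\delta(b,o)=w$ and
$w^{-1}\alpha_s\leq0$, by \ref{B1} and \ref{C1}. Then
$(\alpha_r\,|\,w^{-1}\alpha_s)\geq0$, and the two identities together give
\eqref{eq:convex} with $\lambda\geq2$.

Now set $f(c)_t=\lfloor f_0(c)_t\rfloor$. Equal coordinates remain equal. In
\eqref{eq:coord}, rounding lowers each of the first two terms by less than
$1$, and it does not increase the sum that is subtracted. Hence $f$ is
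strictly convex.
\end{proof}

Strictly convex maps obey the following minimum principle.

\begin{lemma}\label{lem:minimum}
Let $g\colon X\to\RR^S$ be strictly convex, $R$ be a residue of type
$S\setminus\{s\}$, $b\in X$ and $c=\proj_R(b)$. Suppose that $g(c)\geq0$ and
$g(c)_s=0$. Then for each $t\in S$, we have $R_t(b)=R_t(c)$ or $g(b)_t>0$.
\end{lemma}

\begin{proof}
Choose a reduced expression $u=s_1\cdots s_n$ of $u=\delta(b,c)$. Applying
\eqref{eq:convex} at each step of the gallery given by \ref{B2}, we get
\begin{equation}\label{eq:sum}
g(b)=u\,g(c)+\sum_{i=1}^n\lambda_i\,s_1\cdots s_{i-1}\alpha_{s_i},
\qquad\lambda_i>0.
\end{equation}
Each term of the sum is $\geq0$ by \ref{C1}. So is $u\,g(c)$, because $g(c)$
is a non-negative combination of the $\alpha_t$ with $t\neq s$, and
$u\alpha_t\geq0$ for those $t$ by \ref{B3} and \ref{C1}. If
$R_t(b)\neq R_t(c)$, then $t=s_i$ for some $i$. For the least such $i$, the
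$i$-th term of the sum has $t$-coordinate $\lambda_i$. Thus $g(b)_t>0$.
\end{proof}

\subsection{An exhaustion by maximal residues}

\begin{proposition}\label{prop:order}
If $W$ is infinite, then $X$ is covered by a well-ordered set
$(\mathcal R,\prec)$ of residues of rank $|S|-1$ such that, for each
$R\in\mathcal R$, the set $Y_R=\bigcup_{R'\prec R}R'$ satisfies
$\proj_R(Y_R)\subseteq Y_R$.
\end{proposition}

\begin{proof}
Let $\eta$ minimize $(x\,|\,x)$ on the sphere $\sum_s x_s^2=1$. The minimum
$\mu$ is $\leq0$ by \ref{C2}. Since $(\alpha_s\,|\,\alpha_t)\leq0$ for
$s\neq t$, we may replace the coordinates of $\eta$ by their absolute values,
and so assume that $\eta\geq0$. A minimizer is an eigenvector of the Gram
matrix, so $(\eta\,|\,\alpha_s)=\mu\eta_s\leq0$. Thus $s\eta-\eta$ is a
non-negative multiple of $\alpha_s$ for all $s$. With $f$ as in
Lemma~\ref{lem:exists}, it follows that $c\mapsto f(c)-m\eta$ is strictly
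convex for every $m\geq0$.

Let $I=\{t\in S\mid\eta_t>0\}$ and
$\mathcal R=\{R_t(c)\mid t\in I,\ c\in X\}$. These residues cover $X$, since
$I\neq\varnothing$. Define their \textbf{height} by
$$h(R_t(c))=f(c)_t/\eta_t.$$
The coordinates of $f$ are non-negative integers, so $h$ takes only finitely
many values below any bound. We well-order $\mathcal R$ by increasing height,
using an arbitrary well-order among the residues of any given height.

Let $R\in\mathcal R$ have type $S\setminus\{s\}$, let $b\in X$, and suppose
that $c=\proj_R(b)\notin Y_R$. We must show that $b\notin Y_R$. We have
$R_s(c)=R$, and $R_t(c)\succeq R$ for all $t\in I$. Hence the strictly convex
map $g=f-h(R)\eta$ satisfies $g(c)_s=0$, and $g(c)_t\geq0$ for $t\in I$. For
$t\notin I$ we have $g(c)_t=f(c)_t\geq0$ as well. By Lemma~\ref{lem:minimum},
for each $t\in I$ we have $R_t(b)=R_t(c)$ or $h(R_t(b))>h(R)$. In both cases
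$R_t(b)\succeq R$. Therefore $b\notin Y_R$.
\end{proof}

\section{Hecke-induced modules}

From now on $X$ is locally finite and semi-regular, with parameters $\qq$.

\subsection{The induced form}\label{sec:induced}

We follow the notation of \cite[\S4]{CLT}. The \textbf{Iwahori--Hecke algebra}
$\KK_\qq[W]$ is the $*$-algebra with basis $(e_w)_{w\in W}$ and unit $e_1$ in
which
$$e_ue_w=e_{uw}\ \text{ if }\ell(uw)=\ell(u)+\ell(w),\qquad
e_s^2=(q_s-1)e_s+q_s,\qquad e_w^*=e_{w^{-1}}.$$
Let $q_w$ be the number of chambers at Weyl distance $w$ from a given one. By
\ref{B2}, it equals $q_{s_1}\cdots q_{s_n}$ for any reduced expression
$w=s_1\cdots s_n$. Put $T_w=q_w^{-1}e_w$. Then $T_w^*=T_{w^{-1}}$, and
$T_uT_w=T_{uw}$ when lengths add. By \ref{B3}, for every residue $R$ we have
\begin{equation}\label{eq:gate}
T_{\delta(d,b)}=T_{\delta(d,c)}T_{\delta(c,b)}
\qquad\text{for }b\in X,\ c=\proj_R(b),\ d\in R.
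\end{equation}

\begin{lemma}\label{lem:harmonic}
For all $b,d\in X$ and $w\in W$, we have
$$\sum_{y\,:\,\delta(d,y)=w}T_{\delta(y,b)}=e_w^*\,T_{\delta(d,b)}.$$
\end{lemma}

\begin{proof}
Suppose first that $w=s\in S$. By \eqref{eq:gate}, we may replace $b$ by its
projection to the $s$-panel of $d$. The identity then reads $q_sT_s=e_s$ if
$b=d$. If $b\neq d$, it reads $1+(q_s-1)T_s=e_sT_s$, which is the quadratic
relation.

In general we use induction on $\ell(w)$, the case $w=1$ being trivial. Write
$w=us$ with $\ell(w)=\ell(u)+1$. By \ref{B2}, the sum equals
$$\sum_{x\,:\,\delta(d,x)=u}\ \sum_{y\,:\,\delta(x,y)=s}T_{\delta(y,b)}
=\sum_{x\,:\,\delta(d,x)=u}e_sT_{\delta(x,b)}
=e_se_u^*\,T_{\delta(d,b)},$$
and $e_se_u^*=e_w^*$.
\end{proof}

A \textbf{Hermitian module} is a left $\KK_\qq[W]$-module $V_0$, of any
dimension, with a Hermitian form $\varphi_0$ such that
$\varphi_0(xv,v')=\varphi_0(v,x^*v')$ for all $x\in\KK_\qq[W]$. The
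\textbf{negative index} $i_-$ of a Hermitian form is the supremum of the
dimensions of its negative definite subspaces.

Let $\EE=C_c^\KK(X)\otimes_\KK V_0$, which we also view as the space of
finitely supported maps $X\to V_0$. It carries the Hermitian form
$$\varphi(\one_b\otimes v,\one_d\otimes v')
=\varphi_0(T_{\delta(d,b)}v,v').$$
The right action of the Hecke algebra on $C_c^\KK(X)$ is given by
$\one_d\cdot e_w=\sum_{\delta(d,y)=w}\one_y$. So $\Ind(V_0)$ is the quotient
of $\EE$ by the span of the vectors
$(\one_d\cdot e_w)\otimes v'-\one_d\otimes e_wv'$. By
Lemma~\ref{lem:harmonic}, these vectors are orthogonal to every
$\one_b\otimes v$. Hence $\varphi$ descends to a form on $\Ind(V_0)$ with the
same negative index. This is the \textbf{induced form} $\Ind(\varphi_0)$.

For $Y\subseteq X$, let $\EE_Y\leq\EE$ consist of the maps supported in $Y$,
and let $i_-(Y)$ be the negative index of $\varphi$ on $\EE_Y$. For each
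chamber $d$, the space $\EE_{\{d\}}$ is a copy of $(V_0,\varphi_0)$. In the
rest of this note, $\varphi_0$ is non-degenerate and
$p=i_-(\varphi_0)<\infty$.

\subsection{The spherical case}

\begin{lemma}\label{lem:spherical}
Suppose that $W$ is finite, and that all $T_s$ fix pointwise a negative
definite subspace $U\leq V_0$ of dimension $p$. Then $i_-(X)\leq p$.
\end{lemma}

\begin{proof}
Here $X$ is finite and $\KK_\qq[W]$ is finite-dimensional. We have a
decomposition into submodules $V_0=U\oplus U^\perp$. On $U^\perp$ the form
$\varphi_0$ is positive semi-definite, because $\dim U=p$. It is also
non-degenerate there, hence positive definite.

We claim that $\varphi(\xi,\xi)\geq0$ for every $\xi\colon X\to U^\perp$. The
values of $\xi$ generate a finite-dimensional submodule $M\leq U^\perp$. Give
$M^X$ the inner product
$\langle\zeta,\zeta'\rangle=\sum_d\varphi_0(\zeta(d),\zeta'(d))$. Then
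$\varphi(\zeta,\zeta')=\langle K\zeta,\zeta'\rangle$, where $K$ is the
self-adjoint operator with matrix $(T_{\delta(d,b)})_{d,b\in X}$. Grouping the
chambers $y$ according to $w=\delta(d,y)$ and using Lemma~\ref{lem:harmonic},
we get
$$\sum_{y\in X}T_{\delta(d,y)}T_{\delta(y,b)}=z\,T_{\delta(d,b)},
\qquad\text{where }z=\sum_{w\in W}q_wT_wT_w^*.$$
Thus $K^2=zK$, where $z$ acts pointwise on $M^X$ as a positive operator. If
$K\zeta=\lambda\zeta$ with $\lambda\neq0$ and $\zeta\neq0$, it follows that
$z\zeta=\lambda\zeta$, so that $\lambda>0$. This proves the claim.

Write an arbitrary $\xi\in\EE$ as $\xi_1+\xi_2$, with values in $U$ and
$U^\perp$ respectively, and put $\sigma(\xi)=\sum_d\xi_1(d)\in U$. All $T_w$
act trivially on $U$, so
$$\varphi(\xi,\xi)=\varphi_0(\sigma(\xi),\sigma(\xi))+\varphi(\xi_2,\xi_2)
\geq\varphi_0(\sigma(\xi),\sigma(\xi)).$$
Hence $\sigma\colon\EE\to U$ is injective on every negative definite subspace.
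\end{proof}

\subsection{Negative index in the general case}

The next lemma is due to Caprace--Lou\'e--Thom \cite[Proposition~4.5]{CLT}.

\begin{lemma}\label{lem:glue}
Let $R$ be a residue and $Y\subseteq X$ satisfy $\proj_R(Y)\subseteq Y$. If
$i_-(Y)\leq p$ and $i_-(R)\leq p$, then $i_-(Y\cup R)\leq p$.
\end{lemma}

\begin{proof}
We may assume that $Y\neq\varnothing$, so that there is a chamber
$d\in Y\cap R$. Define a linear map $P\colon\EE\to\EE_R$ by
$$P(\one_b\otimes v)=\one_c\otimes T_{\delta(c,b)}v,
\qquad\text{where }c=\proj_R(b).$$
Let $\xi\in\EE_{Y\cup R}$ and $\zeta=\xi-P\xi$. By \eqref{eq:gate}, the vector
$\zeta$ is orthogonal to $\EE_R$. It lies in $\EE_Y$, because $P$ is the
identity on $\EE_R$ and maps $\EE_Y$ into itself. Now
$\EE_{\{d\}}\leq\EE_Y\cap\EE_R$ contains a negative definite subspace of
dimension $p$, to which $\zeta$ is orthogonal. Since $i_-(Y)\leq p$, this
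forces $\varphi(\zeta,\zeta)\geq0$. Therefore
$\varphi(P\xi,P\xi)\leq\varphi(\xi,\xi)$, and $P$ maps each negative definite
subspace of $\EE_{Y\cup R}$ isomorphically onto a negative definite subspace
of $\EE_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $i_-(\Ind(\varphi_0))=i_-(X)\geq p$, since $\EE$ contains a copy of
$V_0$. We prove that $i_-(X)\leq p$ by induction on $|S|$. If $W$ is finite,
this is Lemma~\ref{lem:spherical} with $U=U_S$.

If $W$ is infinite, take $(\mathcal R,\prec)$ as in
Proposition~\ref{prop:order}. Each $R\in\mathcal R$ is a building of type
$(W_J,J)$ for some $J\subsetneq S$. The hypotheses of the theorem hold for $R$
and the $\KK_\qq[W_J]$-module $V_0$, so $i_-(R)\leq p$ by induction.

Suppose that $i_-(X)>p$. A negative definite subspace of dimension $p+1$ is
supported on finitely many chambers. Hence $i_-(Y_R\cup R)>p$ for some
$R\in\mathcal R$, and we choose the least such $R$. Every non-empty finite
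subset of $Y_R$ lies in $Y_{R'}\cup R'$ for some $R'\prec R$, so
$i_-(Y_R)\leq p$. Lemma~\ref{lem:glue} now gives $i_-(Y_R\cup R)\leq p$, a
contradiction.
\end{proof}

\end{document}
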